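\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{$\ell$-adic symbols and a converse to the reciprocity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
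Let $F$ be a finitely generated field of Kronecker dimension $\delta$, and $\ell$ a prime invertible in $F$. We prove that the cohomology of $F$ in degree $\delta+1$, with coefficients in $\Zl(\delta+1)$, is generated by Milnor symbols. For global fields this is a theorem of Tate. We deduce a converse to the $K$-theoretic reciprocity laws on a regular arithmetic surface: up to a finite obstruction, a family of $K_2$-classes on its curves which satisfies these laws is the boundary of an element of $K_3$. The obstruction vanishes if the ground field is totally imaginary and the surface has a section. As a consequence, the map from $K_2$ of the surface to $K_2$ of its function field has finite kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A reciprocity law is a relation among the local symbols of a global element. Its converse asks whether every family of local data satisfying the relation comes from a global element. The model is Moore's theorem, that the Hilbert reciprocity law is the only constraint on the local symbols of an element of $K_2$ of a number field. A cohomological approach to such a converse has two steps:

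\begin{enumerate}[(i)]
\item (``Local data come from a class'') A family satisfying the reciprocity laws is the boundary of an \'etale cohomology class of the field.
\item (``Classes are symbols'') Every such class comes from $K$-theory.
\end{enumerate}

With finite coefficients, (ii) is the norm residue theorem of Rost and Voevodsky. However, this yields a converse only up to a divisible group, which could well be $\Ql/\Zl$. To remove it one needs (ii) with coefficients in $\Zl$. This does not follow by passing to the limit, since the symbols which represent a class modulo $\ell^m$ have more and more zeros and poles as $m$ grows.

Let $F$ be a finitely generated field. Its Kronecker dimension $\delta$ is its transcendence degree in positive characteristic, and one more than that in characteristic zero. Our main result, theorem \ref{Main}, gives (ii) in the top degree, in every dimension.

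\begin{theorem*}
For every prime $\ell$ invertible in $F$, the symbol map
$$K^M_{\delta+1}(F)\otimes\Zl\longrightarrow \varinjlim_{\cU} H^{\delta+1}(\cU,\Zl(\delta+1))$$
is surjective, and its kernel is divisible. Here $\cU$ runs over the models of $F$ of finite type over $\Z[1/\ell]$.
\end{theorem*}

Musicantov and Yom Din \cite{MY} prove reciprocity laws for the symbols attached to flags in a variety, in all degrees of $K$-theory, and they ask about the situation over $Spec(\Z)$. On an arithmetic surface over the integers of a number field $k$, the boundary of an element of $K_3$ satisfies one law around each closed point and one along the generic fibre. We deduce from the theorem that these are essentially all the constraints (theorem \ref{Surface}). For example, if $k$ is totally imaginary and the surface has a section, then the sequence
$$K_3^M(F)\longrightarrow\bigoplus_{C}K_2(k(C))\longrightarrow K_2(k)\oplus\bigoplus_x k(x)^\times$$
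is exact, where $C$ runs over the curves and $x$ over the closed points.

The difficulty lies in characteristic zero, and the proof goes as follows. By duality, a linear functional which kills all symbols gives an extension of Galois representations for each affine variety $U$ with function field $F$. This extension singles out a subspace $N_U$ of the compactly supported cohomology of $U$. We evaluate the functional on symbols $\{u,f_0,\ldots,f_d\}$, where the functions $f_i$ are fixed and the number $u$ generates a variable prime. The denominator of the value can be computed locally at that prime. This shows that the weight zero part of $N_U$ consists of relations among Parshin symbols. Hilbert's irreducibility theorem then shows that this part is zero, and a Lefschetz pencil argument shows that all of $N_U$ is zero.

\subsection{Relation to earlier work}

For $\delta=1$, Tate \cite{Ta} proved that the symbol map is bijective. He used the fact that $K_2$ of a global field is torsion (\cite{BT}, \cite{Ga}). In general, Bass and Tate asked whether $K^M_{\delta+1}(F)$ is torsion. On the cohomological side, Jannsen \cite{J1} conjectured that $H^2(G_S,H^i(\bar Z,\Ql(j)))=0$ for $j>i+1$ and $Z$ smooth and projective over a number field. This predicts that the target of the symbol map is torsion as well. Both conjectures are open in general, and we prove neither. We obtain surjectivity without them, and it follows that the first implies a generic form of the second (corollary \ref{BassTate}). Our method gives no surjectivity in degrees $\le\delta$.

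The $\ell$-adic symbol map for varieties over finite fields is the subject of \cite{Ka}. For arithmetic surfaces, the cycle maps with finite coefficients are studied in \cite{Sa}. The corresponding higher Chow groups of varieties over global fields are described, up to divisible groups, in \cite{HS}.

Several ingredients have precedents. Lemma \ref{TorsionFree} is Tate's argument. Fixing all entries of a symbol but one is reminiscent of Lenstra's theorem on $K_2$ of global fields \cite{Le}. Auxiliary primes, and the enlargement of a boundary divisor by a hyperplane section, appear in Jannsen's Hasse principles (\cite{J1}, \cite{J2}). Lemma \ref{Support} is a weight argument of the kind used in \cite{HM}, and lemma \ref{Pencil} is an analogue for open varieties of a result of Schnell \cite{Sc}.

\subsection{Organization}

Section \ref{Statements} states the theorem on symbols and its concrete consequences. Section \ref{Construction} constructs the spaces $N_U$ and reduces the theorem to three claims, which are proved in section \ref{Calculation}. Section \ref{Surfaces} treats arithmetic surfaces. Appendix \ref{AppGalois} collects what we need from Galois cohomology, and appendix \ref{AppSNC} what we need about normal crossing divisors.

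\subsection{Notations}

\begin{itemize}
\item For a number field $k$ and a finite set $S$ of finite primes, $\cO_S$ is the ring of $S$-integers and $G_S=\pi_1(Spec(\cO_S))$. We write $G_k$ for the absolute Galois group, $G_v$ for a decomposition group, and $\chi$ for the $\ell$-adic cyclotomic character.
\item A bar denotes base change to an algebraic closure. A star denotes the linear dual of a vector space or a lattice.
\item An $\ell$-adic representation of $G_k$ is \emph{mixed} if it is unramified almost everywhere and has a finite increasing $G_k$-stable filtration $W$, with $gr^W_i$ pure of weight $i$ at almost all primes. The weight of $\Ql(1)$ is $-2$. Subquotients of mixed representations are mixed, and each $W_i$ is an exact functor.
\end{itemize}

\section{Statements}\label{Statements}

\subsection{The theorem on symbols}

Let $F$ be a finitely generated field of Kronecker dimension $\delta$, and $\ell$ a prime invertible in $F$. A \emph{model} of $F$ is a regular integral separated scheme $\cU$ of finite type over $\Z[1/\ell]$ with function field $F$. The groups $H^n(\cU,\Z/\ell^m(j))$ are finite, and their inverse limit $H^n(\cU,\Zl(j))$ is a finitely generated $\Zl$-module. We set
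$$\cH^n(F,j)=\varinjlim_{\cU}H^n(\cU,\Zl(j)).$$
Cup products of Kummer classes define the symbol map
$$h:K^M_n(F)\otimes\Zl\longrightarrow\cH^n(F,n).$$
Indeed, the Steinberg relation holds on any model where $f$ and $1-f$ are units, because $1-f$ is the norm of $1-f^{1/\ell^m}$ from the corresponding \'etale cover.

\begin{theorem}\label{Main}
For $n>\delta$, the map $h$ is surjective and its kernel is divisible.
\end{theorem}

The following is immediate from the theorem and formula \eqref{HS} below.

\begin{corollary}\label{BassTate}
Let $U$ be a smooth affine geometrically connected variety of dimension $d$ over a number field $k$. If $K^M_{d+2}(k(U))$ is torsion, then every class in $H^2(G_S,H^d(\bar U,\Ql(d+2)))$ vanishes after shrinking $U$ and enlarging $S$.
\end{corollary}

\subsection{The converse on an arithmetic surface}

Let $k$ be a number field. Let $\cX$ be a regular connected scheme, projective and flat over $\cO_k$, whose generic fibre is a geometrically connected curve, and let $F$ be its function field. Let $C$ run over the integral closed subschemes of dimension one, and $x$ over the closed points. Consider
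\begin{equation}\label{Complex}
K_3^M(F)\xrightarrow{\ \partial\ }\bigoplus_C K_2(k(C))\xrightarrow{(N,\partial)}K_2(k)\oplus\bigoplus_x k(x)^\times ,
\end{equation}
where $\partial$ denotes the boundary maps, and $N$ is the sum of the norms over the horizontal curves. The relation $N\circ\partial=0$ is the reciprocity law for the generic fibre (\cite[Theorem 2.1]{MY}). The relation $\partial\circ\partial=0$ is the reciprocity law around each closed point.

For a prime $v$ of $k$, let $m_v$ be the greatest common divisor of the multiplicities of the components of the fibre over $v$. Set $m(\cX)=\prod_v m_v$. If $\cX$ has a section, then $m(\cX)=1$.

\begin{theorem}\label{Surface}
The middle homology group of \eqref{Complex} is finite. The odd part of its order divides $m(\cX)$. If $k$ is totally imaginary, then its order divides $m(\cX)$.
\end{theorem}

We obtain a finiteness statement predicted by Bass's finite generation conjecture.

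\begin{corollary}\label{Kernel}
The kernel of $K_2(\cX)\to K_2(F)$ is finite.
\end{corollary}

\section{Construction of $N_U$ and proof of the theorem on symbols}\label{Construction}

\subsection{Reduction to rational coefficients}

For a finite Galois extension $F'/F$, both $K^M_n$ and $\cH^n$ have a transfer. Its composites with restriction are multiplication by the degree and the sum over the Galois group. So both functors satisfy Galois descent once the degree is inverted.

\begin{lemma}\label{TorsionFree}
For every $n\ge1$, the cokernel of $h$ is torsion-free and its kernel is divisible.
\end{lemma}

\begin{proof}
The degree of $F(\mu_\ell)/F$ is prime to $\ell$, so the kernel and cokernel for $F$ are direct summands of those for $F(\mu_\ell)$. We may thus assume that $F$ contains a primitive $\ell$-th root of unity $\zeta$. Consider the exact sequence
$$H^{n-1}(F,\Z/\ell(n))\xrightarrow{\ b\ }\cH^n(F,n)\xrightarrow{\ \ell\ }\cH^n(F,n)\longrightarrow H^n(F,\Z/\ell(n)).$$
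By the norm residue theorem \cite{Vo}, the last group is $K^M_n(F)/\ell$, and the first consists of the classes $\zeta\cup h(\beta)$ with $\beta\in K^M_{n-1}(F)$. We have $b(\zeta\cup h(\beta))=\pm h(\{\zeta\}\beta)$.

Suppose that $h(\alpha)=\ell\eta$. Then $\alpha=\ell\alpha'$ for some $\alpha'$. The class $\eta-h(\alpha')$ is killed by $\ell$, so it equals $h(\{\zeta\}\beta)$ for some $\beta$. The element $\alpha''=\alpha'+\{\zeta\}\beta$ satisfies $h(\alpha'')=\eta$ and $\ell\alpha''=\alpha$. This proves the first assertion, and the case $\eta=0$ proves the second.
\end{proof}

It remains to show that $h\otimes\Q$ is surjective for $n>\delta$. In positive characteristic, let $\cU$ be a smooth affine model over a finite field. Then $H^i(\bar\cU,\Ql(n))$ vanishes for $i>\delta$ and has negative weights for $i\le\delta$. Hence $H^n(\cU,\Ql(n))=0$, and we are done.

From now on $F$ has characteristic zero. Let $k$ be the algebraic closure of $\Q$ in $F$, and let $d=\delta-1$ be the transcendence degree. A \emph{chart} is a smooth affine $k$-variety $U$ with function field $F$. We set
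$$M_U=H^d(\bar U,\Ql(d+1)),\qquad A_U=H^d_c(\bar U,\Ql).$$
By Poincar\'e duality, $M_U^*=A_U(-1)$. The representation $A_U$ is mixed of weights $\ge0$ (appendix \ref{AppSNC}). So $M_U^*$ has weights $\ge2$, and $M_U$ has weights $\le-2$.

Given $U$, we always take $S$ so large that it contains the primes above $\ell$, that $\cO_S$ is a principal ideal domain, and that a normal crossing compactification of $U$ spreads out to one over $\cO_S$. Let $\cU$ be the resulting model. The geometric cohomology of $U$ vanishes above degree $d$, and the rational cohomology of $G_S$ vanishes above degree $2$. So the Leray spectral sequence gives $H^n(\cU,\Ql(n))=0$ for $n>d+2$, and
\begin{equation}\label{HS}
\cH^{d+2}(F,d+2)\otimes\Q=\varinjlim_{U,S}H^2(G_S,M_U(1)).
\end{equation}
It also gives an edge map $H^{d+1}(\cU,\Ql(d+1))\to H^1(G_S,M_U)$. For a tuple $f=(f_0,\ldots,f_d)$ of units on $\cU$, let $\gamma(f)\in H^1(G_S,M_U)$ be the image of the cup product of their Kummer classes. For $u\in\cO_S^\times$ we have, under \eqref{HS},
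\begin{equation}\label{Cup}
h\{u,f_0,\ldots,f_d\}=\pm\, u\cup\gamma(f).
\end{equation}

\subsection{Construction of $N_U$}

Fix a $\Ql$-linear functional
$$\varphi:\cH^{d+2}(F,d+2)\otimes\Q\longrightarrow\Ql$$
which vanishes on the image of $h$. We have to show that $\varphi=0$.

Let $k'/k$ be a finite Galois extension. By Galois descent, the corestriction of a symbol of $Fk'$ lies in the image of $h\otimes\Q$ for $F$. Corestriction is also rationally surjective. So we may replace $(k,F,\varphi)$ by $(k',Fk',\varphi\circ cor)$; we call this \emph{enlarging $k$}. In particular, we assume that $k$ is totally imaginary.

By lemma \ref{NoInvariants}, fact \ref{Duality} applies to $V=A_U(-1)$. Thus the restriction of $\varphi$ to $H^2(G_S,M_U(1))$ is the pairing with a unique locally trivial class
$$\xi_U\in H^1(G_S,A_U(-1)),$$
which does not depend on $S$. For $U'\subset U$, extension by zero $A_{U'}\to A_U$ sends $\xi_{U'}$ to $\xi_U$. Enlarging $k$ replaces $\xi_U$ by its restriction.

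We define $N_U\subset A_U$ by requiring that $N_U(-1)$ be the support of $\xi_U$, in the sense of lemma \ref{Support}. That lemma gives the following properties.

\begin{enumerate}[(N1)]
\item $N_U$ is $G_k$-stable and does not change when $k$ is enlarged. If $N_U=0$, then $\xi_U=0$.
\item For charts $U'\subset U$, the map $A_{U'}\to A_U$ sends $N_{U'}$ onto $N_U$. Hence it sends $W_jN_{U'}$ onto $W_jN_U$ for every $j$.
\end{enumerate}

\subsection{Proof of the theorem}

A $G_k$-invariant vector $\tau\in A_U$ defines an equivariant map $M_U\to\Ql(1)$. We denote the image of $\gamma(f)$ under this map by
$$\langle\tau,\gamma(f)\rangle\in H^1(G_S,\Ql(1))=\Ql\otimes\cO_S^\times\subset\Ql\otimes k^\times .$$

\begin{claim}\label{Orthogonal}
If $\tau\in N_U$ is $G_k$-invariant, then $\langle\tau,\gamma(f)\rangle=0$ for all $f_0,\ldots,f_d\in\cO(U)^\times$.
\end{claim}

\begin{claim}\label{WeightZero}
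$W_0N_U=0$ for every chart $U$.
\end{claim}

\begin{claim}\label{AllWeights}
$N_U=0$ for every chart $U$.
\end{claim}

By claim \ref{AllWeights} and (N1), all the classes $\xi_U$ vanish. By \eqref{HS} we get $\varphi=0$. Together with lemma \ref{TorsionFree}, this proves theorem \ref{Main}. The next section proves the three claims in order.

\section{Calculation of $N_U$}\label{Calculation}

\subsection{The denominator at an auxiliary prime}

\begin{proof}[Proof of claim \ref{Orthogonal}]
Write $M=M_U$, and take $S$ so large that the $f_i$ are units on $\cU$. Choose cocycles $\gamma:G_S\to M$ and $\xi:G_S\to M^*$ representing $\gamma(f)$ and $\xi_U$. For every finite prime $v$ there is a unique $a_v\in M^*$ such that $\xi(\sigma)=(\sigma-1)a_v$ on $G_v$. Choose a $G_S$-stable lattice $T\subset M$ containing the values of $\gamma$. After multiplying $\varphi$ by a power of $\ell$, we may assume that $T^*$ contains the values of $\xi$ and the vectors $a_v$ for $v\in S$.

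Let $G^\circ\subset G_S$ be the open set of elements which do not have the eigenvalue $1$ on $M^*$. Since $M^*$ has positive weights, $G^\circ$ contains all Frobenius elements at primes outside $S$. These are dense in $G_S$, by Chebotarev's theorem. Consider the continuous function
$$g:G^\circ\to\Ql,\qquad g(\sigma)=\big\langle(\sigma-1)^{-1}\xi(\sigma),\ \gamma(\sigma)\big\rangle .$$

\textit{(a)} We show that $g$ takes values in $\Zl$. By density, it is enough to treat a Frobenius element $\sigma$ at a prime $q\notin S$. Let $u$ generate the ideal $q$ of $\cO_S$, and put $S'=S\cup\{q\}$. Consider $\eta=u\cup\gamma\in H^2(G_{S'},T(1))$. By \eqref{Cup}, we have $\varphi(\eta)=0$.

We apply formula \eqref{Congruence} over $S'$. The terms at $v\in S$ vanish, so
$$inv_q(\bar a_q\cup u\cup\gamma)=0\quad\text{in }\Ql/\Zl .$$
Here $a_q=(\sigma-1)^{-1}\xi(\sigma)$. The class $\bar a_q\cup\gamma$ is an unramified character of $G_q$, whose value at $\sigma$ is $g(\sigma)$ modulo $\Zl$. The cup product of an unramified character with a uniformizer has invariant equal, up to sign, to the value of the character at Frobenius. Hence $g(\sigma)\in\Zl$.

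\textit{(b)} Let $E$ be the extension of $\Ql$ by $M$ defined by the cocycle $\gamma$. It is mixed, because $M$ has negative weights. An element $\nu$ acts trivially on $E$ exactly when it acts trivially on $M$ and $\gamma(\nu)=0$. Choose a basis of $\Ql(-1)$, and regard $\tau$ as a vector of $N_U(-1)$ on which $G_S$ acts through $\chi^{-1}$. By lemma \ref{Support}, after multiplying $\tau$ by a power of $\ell$, there is $\nu\in G_S$ acting trivially on $E$ with $\xi(\nu)=\tau$.

For $\sigma\in G^\circ$, the element $\nu\sigma$ acts on $M^*$ as $\sigma$ does, and
$$\xi(\nu\sigma)=\tau+\xi(\sigma),\qquad\gamma(\nu\sigma)=\gamma(\sigma).$$
Put $\kappa(\sigma)=\langle\tau,\gamma(\sigma)\rangle$; this cocycle represents $\langle\tau,\gamma(f)\rangle$. We obtain
$$g(\nu\sigma)-g(\sigma)=\frac{\kappa(\sigma)}{\chi(\sigma)^{-1}-1}.$$
By (a), $|\kappa(\sigma)|_\ell\le|\chi(\sigma)-1|_\ell$ on $G^\circ$, and hence on all of $G_S$. So $\kappa$ vanishes on the kernel of $\chi$, and its class comes from $H^1(\chi(G_S),\Ql(1))$. This group is zero, since $\chi(G_S)$ is abelian and acts non-trivially on $\Ql(1)$.
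\end{proof}

If $d=0$, then $A_U=\Ql$, and the claim with $f_0=2$ already gives $N_U=0$. In the rest of this section we assume $d\ge1$.

\subsection{The Parshin symbols at the corners}

We use the notation of appendix \ref{AppSNC}.

\begin{proof}[Proof of claim \ref{WeightZero}]
Let $\tau\in W_0N_U$. Write $U=X-D$, where $D=\bigcup_aD_a$ is a normal crossing divisor.

\textit{(a)} We first make local equations of the $D_a$ into units. Choose a very ample line bundle $L$ such that each $L(-D_a)$ is very ample. Choose general members $E_a\in|L(-D_a)|$ and $H_0=div(s_0)\in|L|$. By Bertini's theorem,
$$D'=D\cup\bigcup_aE_a\cup H_0$$
has normal crossings. Let $t_a$ be a function with divisor $D_a+E_a-H_0$. We enlarge $k$ so that every stratum of $D'$ is defined over $k$. Then $\tau$ is $G_k$-invariant.

For a corner $x$ of $D$, lying on $D_{a_1},\ldots,D_{a_d}$, put $t_x=(t_{a_1},\ldots,t_{a_d})$. This is a system of local coordinates at $x$. For each corner $y$ of $D'$, fix a section $s_y$ of $L$ which does not vanish at $y$. For any section $s$ of $L$, write $s(y)=(s/s_y)(y)$. If $s(y)\ne0$, then
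\begin{equation}\label{Corner}
\partial_y\{s/s_0,t_x\}=s(y)^{n_{xy}}\,b_{xy},\qquad\text{where } b_{xy}=\partial_y\{s_y/s_0,t_x\}.
\end{equation}
The integers $n_{xy}$ and the numbers $b_{xy}\in k^\times$ do not depend on $s$, and $n_{xx}=\pm1$.

\textit{(b)} We choose distinct primes $v_x$, one for each corner $x$ of $D$, and a section $s\in\Gamma(X,L)$ with divisor $H$, such that:
\begin{enumerate}[(1)]
\item $D''=D'\cup H$ has normal crossings.
\item For every one-dimensional stratum $C$ of $D'$, the group $G_k$ acts transitively on the geometric points of $C\cap H$.
\item $v_x(s(x))=1$, while $v_x(s(y))=0$ for $y\ne x$, and $v_x(b_{xy})=0$ for all $y$.
\end{enumerate}
This is possible for the following reasons. Condition (1) holds on a dense open subset of $\Gamma(X,L)$. The variety $\{(y,s):y\in C,\ s\text{ vanishes at }y\}$ is a vector bundle over $C$, hence irreducible, and it is generically finite over $\Gamma(X,L)$. So (2) holds on a Hilbert subset. For (3), take a section $s'$ which vanishes at $x$ and at no other corner of $D'$. For almost every prime $v_x$, with uniformizer $\varpi$, the section $s'+\varpi s_x$ satisfies the conditions at $v_x$. So (3) is a non-empty open condition at finitely many primes. Finally, Hilbert subsets satisfy weak approximation \cite{Ek}.

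\textit{(c)} Put $U''=X-D''$. By (N2), $\tau$ lifts to $\tau''\in W_0N_{U''}$. Represent $\tau''$ by a function $c$ on the corners of $D''$. Averaging over the finite group through which $G_k$ permutes the corners, we may assume that $\tau''$ and $c$ are $G_k$-invariant.

The corners of $D''$ are those of $D'$ together with the points of the sets $C\cap H$. By (2), $c$ is constant on each $C\cap H$. The coboundary of the indicator function of $C$ is a constant $\pm1$ on $C\cap H$, and vanishes at the other corners lying on $H$. So, subtracting a coboundary, we may assume that $c$ is supported on the corners of $D'$. This does not change $\tau''$.

Let $x$ be a corner of $D$. We apply claim \ref{Orthogonal} to $\tau''$ and the units $(s/s_0,t_x)$ on $U''$. By lemma \ref{Parshin} and \eqref{Corner},
$$\sum_y\pm\, c(y)\otimes\big(s(y)^{n_{xy}}b_{xy}\big)=0\quad\text{in }\Ql\otimes k^\times ,$$
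where $y$ runs over the corners of $D'$. Applying $v_x$ and using (3), we get $c(x)=0$. The restriction of $c$ to the corners of $D$ represents $\tau$. Hence $\tau=0$.
\end{proof}

\subsection{The higher weights}

Write again $U=X-D$. Embed $X$ by a high power of an ample line bundle. Choose a pencil of hyperplanes $(H_t)_{t\in\PP^1}$ over $k$, whose axis is transversal to all strata and which is a Lefschetz pencil on every stratum of positive dimension. We take the power so high that the vanishing cycles on all these strata are non-zero. This is possible because the middle Betti number of a hyperplane section is unbounded as the power grows, and the vanishing cycles on a stratum are conjugate up to sign (\cite[5.4]{D2}).

Let $B\subset\PP^1$ be the open set where $H_t$ is transversal to all strata. The spaces $A_{U-H_t}$ are the stalks of a lisse sheaf $\cA$ on $B$. Extension by zero maps $\cA$ to the geometrically constant sheaf $A_U$.

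\begin{lemma}\label{Pencil}
The image of $H^0(\bar B,\cA)\to A_U$ is contained in $W_0A_U$.
\end{lemma}

\begin{proof}
We work over $\bar k$, keeping track of the action of an open subgroup of $G_k$. Let
$$\widetilde U=\{(x,t)\in U\times\PP^1:x\in H_t\},$$
with projections $p:\widetilde U\to U$ and $\pi:\widetilde U\to\PP^1$. The map $p$ is a blow-up with smooth centre. So $\widetilde U$ is smooth of dimension $d$, and
$$p^*:A_U\longrightarrow H^d_c(\widetilde U,\Ql)=H^d(\PP^1,R),\qquad R:=R\pi_!\Ql,$$
is injective.

\textit{(a)} Let $\rho$ be the projection to $\PP^1$ of the complement of $\widetilde U$ in $U\times\PP^1$. There is a distinguished triangle
$$R\rho_!\Ql\longrightarrow R\Gamma_c(U,\Ql)_{\PP^1}\longrightarrow R .$$
The varieties $U$ and $U-H_t$ are smooth and affine of dimension $d$, so the first two complexes have no cohomology below degree $d$. Hence we have an exact sequence
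$$H^0(B,\cA)\longrightarrow A_U\longrightarrow H^d(B,R).$$
If $\omega\in A_U$ comes from $H^0(B,\cA)$, then $p^*\omega$ vanishes over $B$. It therefore comes from the local cohomology $\bigoplus_{s\notin B}H^d_s(\PP^1,R)$. It remains to show that these groups have weight zero.

\textit{(b)} The morphism $\pi$ is affine. So $R[d]$ has no perverse cohomology in negative degrees (\cite[4.1.2]{BBD}). Writing $P={}^pH^0(R[d])$, we get
$$H^d_s(\PP^1,R)=Hom(i_{s*}\Ql,P).$$
This is the stalk of the largest subobject of $P$ supported at $s$.

For a stratum $Z$, let $\widetilde Z=\{(x,t)\in Z\times\PP^1:x\in H_t\}$, with projection $\pi_Z$ to $\PP^1$. Pulling back the resolution \eqref{Resolution} to $\widetilde X$, we see that $P$ has a finite Galois-equivariant filtration whose graded pieces are subquotients of the perverse sheaves
$$P_Z={}^pH^0\big(R\pi_{Z*}\Ql[\dim Z]\big).$$
Suppose that $\dim Z\ge1$. Since the vanishing cycles are non-zero, no sheaf $R^i\pi_{Z*}\Ql$ has a non-zero section with finite support (\cite[5.8]{D2}; if $Z$ is a curve, this holds because $\pi_Z$ is finite). By the decomposition theorem (\cite[6.2.5]{BBD}), $P_Z$ then has no constituent with finite support. If $Z$ is a corner, then $P_Z$ is a skyscraper sheaf of weight zero. So only the corners contribute to the subobject of $P$ supported at $s$, and it has weight zero.
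\end{proof}

\begin{proof}[Proof of claim \ref{AllWeights}]
Suppose the contrary. Let $j$ be the least integer such that $W_jN_U\ne0$ for some chart $U$. Fix such a chart, and a pencil as above.

By the $\ell$-adic form of Hilbert's irreducibility theorem (\cite[10.6]{Se}), there is $t\in B(k)$ such that $G_k$ and $\pi_1(B)$ have the same image in $GL(\cA_t)$. Put $N=W_jN_{U-H_t}\subset\cA_t$. It is stable under $G_k$, and hence under the geometric monodromy group $\Gamma=\pi_1(\bar B)$.

By the minimality of $j$, the space $N$ embeds in $gr^W_j\cA_t$. Applying \eqref{Resolution} in the family over $B$, we see that $gr^W_j\cA$ is a subquotient of the cohomology of a smooth projective family. So $\Gamma$ acts semisimply on $N$ (\cite[4.2.6]{D1}). By (N2), $N$ maps onto $W_jN_U$, on which $\Gamma$ acts trivially. Therefore $N^\Gamma$ already maps onto $W_jN_U$. Lemma \ref{Pencil} now gives $W_jN_U\subset W_0N_U$, and the latter is zero by claim \ref{WeightZero}. This is a contradiction.
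\end{proof}

\section{Arithmetic surfaces}\label{Surfaces}

Let $Z$ be the kernel of $\partial:\bigoplus_CK_2(k(C))\to\bigoplus_xk(x)^\times$, and put $Q=Z/\partial K^M_3(F)$. The middle homology of \eqref{Complex} is the kernel of $N:Q\to K_2(k)$.

\begin{proof}[Proof of theorem \ref{Surface}]
The group $K_2$ of a global field is torsion, and has no $p$-torsion in characteristic $p$ (\cite{BT}, \cite{Ga}). So $Q$ is torsion, and we may study its $\ell$-primary part $Q\otimes\Zl$ for each prime $\ell$ separately. The curves and points of characteristic $\ell$ do not contribute to it. Put $Y=\cX[1/\ell]$ and $B=Spec(\cO_k[1/\ell])$, and let $f:Y\to B$ be the structure map.

\textit{(a)} We embed $Q\otimes\Zl$ in $H^4(Y,\Zl(3))$. By absolute purity \cite{Fu}, the coniveau spectral sequence reads
$$E_1^{p,q}=\bigoplus_{\mathrm{codim}\,y=p}\cH^{q-p}(k(y),3-p)\ \Longrightarrow\ H^{p+q}(Y,\Zl(3)).$$
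The symbol maps commute with the boundary maps, up to sign. They thus map the complex
$$K_3^M(F)\otimes\Zl\longrightarrow\bigoplus_CK_2(k(C))\otimes\Zl\longrightarrow\bigoplus_xk(x)^\times\otimes\Zl$$
to the row $E_1^{\bullet,3}$. This map is bijective on the last term by Kummer theory, and on the middle term by Tate's theorem \cite{Ta}. It is surjective on the first term by theorem \ref{Main}. Hence $Q\otimes\Zl\cong E_2^{1,3}$.

Since $0\le p\le2$, we have $E_2^{1,3}=E_\infty^{1,3}$. Also $E_1^{2,2}=\bigoplus_xH^0(x,\Zl(1))=0$. So $E_2^{1,3}$ is a submodule of the finitely generated $\Zl$-module $H^4(Y,\Zl(3))$. Being torsion, $Q\otimes\Zl$ is finite.

\textit{(b)} Consider the trace map
$$Tr:H^4(Y,\Zl(3))\longrightarrow H^2(B,\Zl(2)).$$
Its target embeds in $\cH^2(k,2)=K_2(k)\otimes\Zl$, since $H^0(v,\Zl(1))=0$ for each closed point $v$ of $B$. Over a small open subset of $B$, a horizontal curve is finite \'etale, and its Gysin map followed by $Tr$ is corestriction. Corestriction corresponds to the norm on $K_2$ \cite{RT}. So $Tr$ restricts to $\pm N$ on $Q\otimes\Zl$.

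Now suppose that $\ell$ is odd or that $k$ is totally imaginary. Then $B$ has $\ell$-cohomological dimension $2$, so
$$H^4(Y,\Z/\ell^m(3))=H^2(B,R^2f_*\Z/\ell^m(3)).$$
On a geometric fibre, the trace $R^2f_*\Z/\ell^m(3)\to\Z/\ell^m(2)$ is the sum over the components, weighted by their multiplicities. Its kernel has finite support, and hence has no $H^2$. Its cokernel has finite support, with stalk of order dividing $m_v$ at $v$. So the order of $H^1$ of the cokernel divides $m(\cX)$. It follows that the kernel of the trace on $H^4(Y,\Z/\ell^m(3))$ has order dividing $m(\cX)$, for every $m$. The same then holds in the inverse limit.

Thus the order of the $\ell$-primary part of $\ker(N)$ divides $m(\cX)$. In the remaining case, where $\ell=2$ and $k$ has a real place, this part is finite by (a).
\end{proof}

\begin{proof}[Proof of corollary \ref{Kernel}]
Since $K_2$ of a finite field vanishes, Quillen's localization sequence identifies $Z$ with $K_2$ of the category of torsion coherent sheaves on $\cX$. A second application of it identifies the kernel of $K_2(\cX)\to K_2(F)$ with $Z/\partial K_3(F)$, which is a quotient of $Q$. By proper push-forward, $N:Z\to K_2(k)$ factors through the finite group $K_2(\cO_k)$. So $N:Q\to K_2(k)$ has finite image. Its kernel is finite by theorem \ref{Surface}.
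\end{proof}

\appendix

\section{Galois cohomology lemmas}\label{AppGalois}

For a representation $E$ of $G_k$, we write $G_E$ for the kernel of the action.

\begin{lemma}\label{Support}
Let $V$ be mixed of weights $>0$, and let $\xi\in H^1(G_k,V)$. There is a smallest subrepresentation $N\subset V$ such that $\xi$ vanishes in $H^1(G_k,V/N)$; we call it the \emph{support} of $\xi$. If $E$ is mixed and $G_E$ acts trivially on $V$, then $\xi(G_E)$ is a lattice in $N$.

The support does not change when $k$ is replaced by a finite extension. A morphism $V\to V'$ of mixed representations of weights $>0$ maps the support of $\xi$ onto the support of its image.
\end{lemma}

\begin{proof}
Let $\cG=G_k/G_E$, a compact $\ell$-adic Lie group. Its Lie algebra $\mathfrak g\subset End(E)$ preserves the weight filtration, so it has weights $\le0$.

We first show that $H^1(\cG,V'')=0$ for every quotient $V''$ of $V$. Let $c$ be a cocycle, and let $\phi\in\cG$ be a Frobenius element at a prime outside a suitable finite set. Since $\phi-1$ is invertible on $V''$, we may assume that $c(\phi)=0$. Then $c(\phi\sigma\phi^{-1})=\phi\,c(\sigma)$. The map $(c,id):\cG\to V''\rtimes\cG$ is a continuous homomorphism of $\ell$-adic Lie groups, hence analytic. The differential $\mathfrak g\to V''$ of $c$ commutes with $\phi$, so it vanishes by weights. Therefore $c$ vanishes on an open subgroup, and its class is zero.

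The restriction of $\xi$ to $G_E$ is a continuous $G_k$-equivariant homomorphism to $V$. Its image is a lattice in a subrepresentation $N$. By the above and inflation-restriction, $\xi$ vanishes in $H^1(G_k,V/N')$ if and only if $N\subset N'$. This proves the first two assertions. The third holds because a finite extension replaces $\xi(G_E)$ by a subgroup of finite index. For the last, take $E=V\oplus V'$.
\end{proof}

We use Poitou--Tate duality in the following form (\cite[Chapter 5]{Ne}, \cite[II.3]{Mi}).

\begin{fact}\label{Duality}
Let $k$ be totally imaginary, and let $S$ contain the primes above $\ell$. Let $V$ be an $\ell$-adic representation of $G_S$ such that $V^{G_v}=0$ for every finite prime $v$. Then the compactly supported cohomology $H^1_c(G_S,V)$ is the subspace of $H^1(G_S,V)$ of classes which are trivial on every $G_v$, and it does not change when $S$ is enlarged. There is a perfect pairing
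$$(\ ,\ ):H^1_c(G_S,V)\times H^2(G_S,V^*(1))\longrightarrow\Ql .$$
It is functorial in $V$ and compatible with enlarging $S$, and restriction is adjoint to corestriction.

Let $T\subset V^*$ be a stable lattice and $\eta\in H^2(G_S,T(1))$. Let $\xi$ be a cocycle with values in $T^*$, with $\xi(\sigma)=(\sigma-1)a_v$ on $G_v$ for some $a_v\in V$. Write $\bar a_v\in H^0(G_v,V/T^*)$ for the class of $a_v$. Then
\begin{equation}\label{Congruence}
(\xi,\eta)\equiv\pm\sum_{v\in S}inv_v(\bar a_v\cup\eta)\pmod{\Zl}.
\end{equation}
\end{fact}

To see \eqref{Congruence}, note that the compactly supported cocycle $(\xi,(a_v)_{v\in S})$ reduces modulo $T^*$ to $(0,(\bar a_v)_{v\in S})$. On the image of $\bigoplus_{v\in S}H^0(G_v,V/T^*)$, the global pairing is the sum of the local ones.

\section{Normal crossing divisors}\label{AppSNC}

Let $U$ be a chart, of dimension $d$. By resolution of singularities, $U=X-D$, where $X$ is smooth and projective and $D=\bigcup_aD_a$ is a union of smooth divisors which cross normally. The $D_a$ are defined over $k$ and ordered, but need not be connected. Put $D_I=\bigcap_{a\in I}D_a$ and $D_\emptyset=X$. The \emph{strata} are the connected components of the $\bar D_I$, and the \emph{corners} are the strata of dimension zero. Writing $j:U\to X$ for the inclusion, we have the resolution
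\begin{equation}\label{Resolution}
0\to j_!\Ql\to(\Ql)_X\to\bigoplus_{|I|=1}(\Ql)_{D_I}\to\cdots\to\bigoplus_{|I|=d}(\Ql)_{D_I}\to0 .
\end{equation}
Its spectral sequence shows that $A_U$ is mixed, and that $gr^W_qA_U$ is a subquotient of $\bigoplus_{|I|=d-q}H^q(\bar D_I,\Ql)$. In particular, $W_0A_U$ is the space of $\Ql$-valued functions on the corners, modulo the coboundaries of functions on the one-dimensional strata. If further divisors are added to $D$, extension by zero is given on $W_0$ by restricting functions to the old corners.

\begin{lemma}\label{NoInvariants}
$A_U(-1)^{G_v}=0$ for every finite prime $v$.
\end{lemma}

\begin{proof}
It is enough to show that $H^q(\bar Z,\Ql(-1))$, for $Z$ smooth and projective, has no trivial $G_v$-subquotient. If $v\nmid\ell$, the eigenvalues of a lift of geometric Frobenius on $H^q(\bar Z,\Ql)$ are Weil numbers of weights $\ge0$, by alterations \cite{dJ} and the weight spectral sequence \cite{RZ}. After the twist the weights are $\ge2$. If $v\mid\ell$, the Hodge--Tate decomposition \cite{Fa} of $H^q(\bar Z,\Ql(-1))$ involves only the twists $\mathbb C_\ell(-i)$ with $i\ge1$.
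\end{proof}

A rational corner $y$, with the ordered divisors through it, determines a full flag in $X$. We write $\partial_y:K^M_{d+1}(F)\to k^\times$ for the iterated tame symbol along this flag. Up to sign conventions, it is the Parshin symbol of \cite{MY}.

\begin{lemma}\label{Parshin}
Let $\tau\in W_0A_U$ be represented by a function $c$ supported on $k$-rational corners. Then, for units $f_0,\ldots,f_d$ on $U$,
$$\langle\tau,\gamma(f)\rangle=\sum_y\pm\,c(y)\otimes\partial_y\{f_0,\ldots,f_d\}\quad\text{in }\Ql\otimes k^\times .$$
\end{lemma}

\begin{proof}
We may assume that $c$ is the indicator function of one corner $y$. Its class is given by the morphism $(\Ql)_y[-d]\to j_!\Ql$ coming from \eqref{Resolution}. The dual morphism is, up to sign, the projection of $Rj_*\Ql$ to the stalk $(R^dj_*\Ql)_y\cong\Ql(-d)$. This stalk is trivialized by the product of the Kummer classes of local equations $z_1,\ldots,z_d$ of the divisors through $y$.

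Near $y$, each $f_i$ is a unit times a monomial in $z_1,\ldots,z_d$. Both sides are multilinear and alternating, so we may assume that each entry is a unit at $y$ or one of the $z_i$, with no $z_i$ repeated. If two entries are units, both sides vanish. For $\{w,z_1,\ldots,z_d\}$ with $w$ a unit, both sides are the class of $w(y)$, up to sign.
\end{proof}

\end{document}
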